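\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\tw}{tw}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Non-unique enhancements from a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Rizzardo and Van den Bergh showed that over every field $k$ there is a
$k$-linear triangulated category with two inequivalent $k$-linear
enhancements. We prove this by writing down one explicit dg-algebra.
No $A_\infty$-structures or obstruction theory are needed.
\end{abstract}
\maketitle

The classical examples of non-unique enhancements
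\cite{Schwede,Schlichting,DS} are not linear over a field. This led Canonaco
and Stellari to ask:
\begin{question}\cite[Question 3.13]{CS}
Can a $k$-linear triangulated category, for $k$ a field, carry two inequivalent
$k$-linear enhancements?
\end{question}
Rizzardo and Van den Bergh \cite{RVdB} showed that it can, using vector spaces
over a graded field.\footnote{An earlier example was proposed in
\cite{Kajiura}; see the reservations in \cite{RVdB}. Further examples based on
graded fields appear in \cite{BL}. Examples with $t$-structures are obtained in
\cite{RSVdB}, in characteristic zero and by $A_\infty$-methods. One of them
rests, as ours does, on a non-split complex of bimodules over an extension
field of $k$.} They compute its Hochschild cohomology from a K\"unneth formula
and the HKR theorem. They then apply obstruction theory twice, first to produce
an $A_\infty$-structure and then to show that it is not formal. We keep their
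triangulated categories, but we give the second enhancement by a closed
formula. We tell it apart from the first by showing that the periodicity of the
shift functor does not lift to it. Beyond generalities on dg-modules, the only
input is the Koszul resolution of a polynomial ring.

Throughout, $k$ is an arbitrary field, everything is $k$-linear, and
$(-)^e=(-)\otimes_k(-)^\circ$. For a dg-algebra $R$ we write $\tw(R)$ for the
pretriangulated dg-category of twisted complexes, i.e.\ of finitely generated
semi-free right dg-modules. Two enhancements are \emph{equivalent} if they are
linked by a zigzag of quasi-equivalences.\footnote{Over a field,
$A_\infty$-equivalent dg-categories are linked by such a zigzag \cite{COS}. So
this is the same notion as in \cite{RVdB}.}

\begin{example}
Fix an even $n>0$. Put $S=k[x_1,\ldots,x_{n+1}]$, let $K$ be its fraction
field, and let $F$ be the graded field $K[t,t^{-1}]$ with $|t|=n$ and zero
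differential. We will show that \emph{$\Perf(F)$ has two inequivalent
$k$-linear enhancements.}

Let $E=\End_k(K)$, which contains $K$ as the multiplication operators. Let
$\Lambda$ be the exterior algebra on generators $\xi_1,\ldots,\xi_{n+1}$ of
degree one. Put $\theta=\sum_i x_i\xi_i$ and $\omega=\xi_1\cdots\xi_{n+1}$, and
define
\[
A=E\otimes_k\Lambda\otimes_k k[t,t^{-1}],
\qquad
d=[\theta,-]+\omega\,\frac{\partial}{\partial t},
\]
where $[-,-]$ is the graded commutator. Both summands of $d$ are graded
derivations of degree one. The first has square $[\theta^2,-]$, which is zero
as the $x_i$ commute. The other terms of $d^2$ vanish because they involve
products of more than $n+1$ of the~$\xi_i$. So $A$ is a dg-algebra. Since
$dS=0$, it is also a complex of $S$-bimodules. Lemma~\ref{lem:A} below says
that
\[
H^\ast(A)\cong F,\qquad\text{but}\qquad A\not\cong\Sigma^nA\ \text{ in }D(S^e).
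\]

The first property implies that $\tw(F)$ and $\tw(A)$ both enhance $\Perf(F)$,
by the usual graded field argument \cite{Schwede,RVdB}. Let $R$ be $F$ or $A$.
The cohomology of a dg-module $M$ over $R$ is free over $F$, and cocycles
representing a homogeneous basis define a quasi-isomorphism from a sum of
shifts of $R$ to $M$. Hence $H^0(\tw(R))\cong\Perf(R)$, and $H^\ast$ is an
equivalence, commuting with $\Sigma$, from $\Perf(R)$ to the finite dimensional
graded $F$-vector spaces. In particular every morphism in $\Perf(R)$ is a
direct sum of an isomorphism and a zero map. So the distinguished triangles
are, up to isomorphism, the sums of rotations of triangles
$X\xrightarrow{1}X\to0\to\Sigma X$. It follows that the resulting equivalence
$\Perf(A)\cong\Perf(F)$ is exact.

The second property implies that these enhancements are inequivalent. Call a
dg-category $\Cc$ \emph{periodic} if its diagonal bimodule $\Cc(-,-)$ is
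isomorphic to $\Sigma^n\Cc(-,-)$ in $D(\Cc^e)$. If $G:\Cc\to\Dd$ is a
quasi-equivalence, then $\Cc$ is periodic if and only if $\Dd$ is. Indeed,
$G^e$ is again a quasi-equivalence, so restriction $D(\Dd^e)\to D(\Cc^e)$ is an
equivalence \cite[Prop.\ 3.2]{Toen}, and $G$ itself is a quasi-isomorphism from
$\Cc(-,-)$ to the restriction of $\Dd(-,-)$.

Now $\tw(F)$ is periodic via multiplication by $t$, which is a central
invertible cocycle in $F$ of even degree $n$. If $\tw(A)$ were periodic, then
evaluating at the pair of objects $(A_A,A_A)$ would give $A\cong\Sigma^nA$ in
$D(A^e)$, and hence in $D(S^e)$. This is a contradiction.
\end{example}

\begin{remark}
The term $\omega\,\partial/\partial t$ is modelled on the Hochschild class
$\eta\otimes d/dt$, with $\eta\in\HH^{n+1}(K)$, used in \cite{RVdB}. As usual
in Koszul duality, one should think of $\xi_i$ as $\partial/\partial x_i$.
Replacing $K$ by its resolution $E\otimes_k\Lambda$ turns these Hochschild
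classes into graded central elements, and this is why it suffices to change the
differential. The proof does not use this interpretation.
\end{remark}

It remains to check the two properties of $A$.
\begin{lemma}\label{lem:A}
There is an isomorphism of graded $k$-algebras $H^\ast(A)\cong F$. The
complexes $A$ and $\Sigma^nA$ are not isomorphic in $D(S^e)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:E} below, the dg-subalgebra $B=E\otimes_k\Lambda$ of $A$ has
cohomology $K$, concentrated in degree zero. So $\omega=d\beta$ for some
$\beta\in B^n$, and $\tau=t-\beta$ is a cocycle. Since $t$ is central and
$\beta^2\in B^{2n}=0$, the element $\tau$ is invertible, and for all
$j\in\mathbb{Z}$ we have
\[
\tau^j=t^j-j\beta t^{j-1},\qquad t^j=\tau^j+j\beta\tau^{j-1}.
\]
Hence $A=\bigoplus_jB\tau^j$ as a complex, and $H^\ast(A)=\bigoplus_jK\tau^j$.
Setting all $\xi_i$ to zero defines a morphism of dg-algebras
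$A\to(E[t,t^{-1}],0)$ which sends $a\tau^j$ to $at^j$ for $a\in K$. It
therefore maps $H^\ast(A)$ isomorphically onto $F$.

Next we claim that every morphism $S\to\Sigma^nA$ in $D(S^e)$ is given by a
chain map. Each $A^i$ is a finite sum of copies of $E$, so it is an injective
$S^e$-module by Lemma~\ref{lem:E}. A chain map from a bounded acyclic complex
to any complex of injectives is null-homotopic, by the usual induction starting
in the lowest degree. Apply this to the shifts of the cone of a finite free
resolution $P\to S$ over $S^e$. We find that every chain map $P\to\Sigma^nA$
factors through $S$ up to homotopy, which is the claim.

Suppose now that $A\cong\Sigma^nA$ in $D(S^e)$. Composing with the inclusion
$S\to A$, we obtain a chain map of bimodules $S\to\Sigma^nA$ which is non-zero
on cohomology. The image of $1$ is a cocycle
\[
z=at+b\in A^n=Et\oplus B^n
\]
which commutes with all $x_i$ and is not a coboundary. As $z$ commutes with the
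$x_i$, we have $[\theta,z]=0$, and so $0=dz=a\omega$. Thus $a=0$. But then $z$
is a cocycle in $B^n$, and hence a coboundary. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:E}
The $S^e$-module $E=\End_k(K)$ is injective, and the inclusion of $K$ in
$B=(E\otimes_k\Lambda,[\theta,-])$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
For an $S^e$-module $M$, adjunction gives
\[
\Hom_{S^e}(M,E)\cong\Hom_K(K\otimes_SM\otimes_SK,K),
\]
where on the right we take left $K$-linear maps. This is exact in $M$, since
$K$ is a field and is flat over $S$. So $E$ is injective.

Let $P$ be the Koszul complex of the regular sequence
$(x_i\otimes1-1\otimes x_i)_i$ in $S^e$. It is a finite free resolution of $S$.
For $\varphi\in E$ and $\lambda\in\Lambda$ we have
$[\theta,\varphi\lambda]=\sum_i[x_i,\varphi]\xi_i\lambda$, so that
$B\cong\Hom_{S^e}(P,E)$. By the injectivity of $E$ we conclude that
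\[
H^\ast(B)=\Hom_{S^e}(S,E)=\End_S(K)=K.\qedhere
\]
\end{proof}

\end{document}
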